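\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{a4wide}
\usepackage{amsthm}

\newcounter{NN}
\newtheorem{theorem}[NN]{Theorem}
\newtheorem{lemma}[NN]{Lemma}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\x{\mathbf{x}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Weighted trees and the largest superintegrable Lotka-Volterra families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest number of parameters in a family of homogeneous $n$-component Lotka-Volterra systems with $n-1$ independent elementary integrals is $\lfloor n^2/3\rfloor+n+1$, for every $n\geq2$. This equals the number $3n-2$ of the known tree-systems when $n\leq4$, and exceeds it when $n\geq5$. The maximum is attained by systems attached to weighted trees, whose integrals are made from linear Darboux polynomials. We also give superintegrable families with a nonsingular matrix and about $n^2/8$ parameters.
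\end{abstract}

\section{Introduction}
A homogeneous Lotka-Volterra (LV) system for $n$ species has the form
\begin{equation}\label{LV}
\dot{x}_i=x_i\sum_{j=1}^nA_{i,j}x_j,\qquad i=1,\ldots,n,
\end{equation}
where $\A$ is a constant real or complex matrix. We ask how many of its $n^2$ entries can remain free if the system is to have $n-1$ independent integrals in closed form.

A polynomial $P$ with $\dot P=CP$ for some polynomial $C$ is called a Darboux polynomial (DP), with cofactor $C$. Using linear DPs, Quispel, Tapley, McLaren and van der Kamp \cite{QTMK} attached to each tree on $n$ vertices a family of systems \eqref{LV} with $3n-2$ parameters and $n-1$ integrals. The independence of these integrals was proved in \cite{KQM}. Van der Kamp \cite{Kam} classified the general classes of LV systems with linear DPs for $n\leq5$ and found one further such family, again with $3n-2=13$ parameters. Related constructions also give a number of parameters that is linear in $n$. It is about $3n/2$ for the Liouville integrable families of \cite{KMQ}, and $2n$ for Volterra's inhomogeneous system of rank two \cite{RZ}. For other integrable cases see \cite{LRR,Mai}. We know of no earlier homogeneous family with $n-1$ closed-form integrals and more than $3n-2$ parameters, and of no earlier upper bound.

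Near a regular point every vector field has $n-1$ integrals, so a class of functions must be fixed. We take the elementary functions, as in \cite{PS}. An {\em elementary field} is a field of meromorphic functions on a domain in $\C^n$, obtained from $\C(\x)$ by finitely many adjunctions of algebraic elements, exponentials and logarithms. In this paper a rational vector field on $\C^n$ is called {\em superintegrable} if some elementary field contains $n-1$ functionally independent integrals of it. This covers rational and algebraic integrals, and all products of powers of DPs of any degree and of exponential factors. A {\em superintegrable family with $d$ parameters} is a $d$-dimensional analytic submanifold of the real, or of the complex, matrices, almost all of whose members give a superintegrable system \eqref{LV}.

Our main result, Theorem \ref{main}, is that the largest possible $d$ is exactly
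\[
M(n)=\left\lfloor\frac{n^2}{3}\right\rfloor+n+1 .
\]
For $n\geq5$ the families with which we attain this number have a singular matrix, but we exceed $3n-2$ with nonsingular matrices as well. Table \ref{tab} shows the first values.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|ccccccccc}
$n$&2&3&4&5&6&7&8&9&10\\ \hline
tree-systems \cite{QTMK}&4&7&10&13&16&19&22&25&28\\
nonsingular families (Theorem \ref{nons})&4&7&10&13&17&21&25&29&34\\
the maximum $M(n)$&4&7&10&14&19&24&30&37&44
\end{tabular}
\caption{\label{tab} Numbers of parameters of superintegrable families.}
\end{center}
\end{table}

In section 2 we extend the method of \cite{QTMK} by allowing the exponents to be integrals. In section 3 we apply it to weighted trees, and in section 4 we select the families of Table \ref{tab}. The rest of the paper proves the upper bound. Section 5 derives from superintegrability an arithmetic condition on triples of species. Section 6 bounds the number of independent entries of a matrix that satisfies this condition, and section 7 completes the count. Two general lemmas on elementary integrals are proved in the appendix.

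\section{A method with variable exponents}
Let $P_1,\ldots,P_r$ be DPs with cofactors $C_1,\ldots,C_r$, and let $R_1,\ldots,R_r$ be rational integrals or constants. Then
\[
\frac{d}{dt}\sum_iR_i\ln P_i=\sum_iR_iC_i .
\]
So $\prod_iP_i^{R_i}$ is an elementary integral whenever $\sum_iR_iC_i=0$. In \cite{QTMK} the $R_i$ are constants. Cofactors that are independent over the constants can be dependent over the rational integrals, and then fewer conditions on $\A$ are needed.

We use this in the following form. Call species $j$ {\em passive} if the $j$-th column of $\A$ is zero. Suppose that for each other species we have an elementary function $Y_j(\x)$ with $\dot Y_j=x_j$. (The variables $\int x_j\,dt$ go back to Volterra.) Then
\begin{equation}\label{last}
\ln x_i-\sum_jA_{i,j}Y_j
\end{equation}
is an integral for every $i$. The difference of two choices of $Y_j$ is an integral too. No inverse of $\A$ is required.

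\section{Darboux polynomials for weighted trees}
Let $T$ be a tree on the vertices $1,\ldots,m$, with $m\geq2$. Partition the $n$ species into sets $W_0,W_1,\ldots,W_m$, where $W_0$ has $p\geq0$ elements and $W_v$ has $k_v\geq1$ elements for each vertex $v$. We call $k_v$ the weight of $v$. Choose
\begin{itemize}
\item a linear form $w$ in the variables $x_j$, $j\notin W_0$;
\item for each ordered pair $(u,v)$ of neighbours in $T$, a nonzero linear form $L_{u,v}$ in the variables $x_j$, $j\in W_v$;
\item for each $i\in W_0$, a linear form $Q_i$ in the variables $x_j$, $j\notin W_0$.
\end{itemize}
Put $L_{v,v}=0$. For any $u\neq v$ put $L_{u,v}=L_{u',v}$, where $u'$ is the last vertex before $v$ on the path from $u$ to $v$. The LV system of the weighted tree is
\begin{equation}\label{WT}
\dot x_i=x_iC_u\quad(i\in W_u),\qquad \dot x_i=x_iQ_i\quad(i\in W_0),\qquad\text{where } C_u=w+\sum_{v=1}^mL_{u,v}.
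\end{equation}
The tree-systems of \cite{QTMK} are the case where $p=0$ and all weights are 1. The species in $W_0$ are passive. Those in $W_v$ share a row of $\A$, but their columns are chosen independently. This differs from the cloning of skew-symmetric systems in \cite{EKV}, where clones share both row and column.

\begin{lemma}\label{DP}
Let $u,v$ be neighbours in $T$. Then $P_{u,v}=L_{u,v}-L_{v,u}$ is a DP of \eqref{WT} with cofactor $C_u-L_{u,v}$. For $j\in W_v$, the function
\[
Y_j^u=\frac{x_j}{L_{u,v}}\ln\frac{L_{v,u}}{P_{u,v}}
\]
satisfies $\dot Y_j^u=x_j$.
\end{lemma}
\begin{proof}
We have $L_{u,z}=L_{v,z}$ for every third vertex $z$, so $C_u-C_v=P_{u,v}$. Every linear form in the variables of $W_v$ has cofactor $C_v$. Hence
\[
\dot P_{u,v}=C_vL_{u,v}-C_uL_{v,u}=(C_u-P_{u,v})L_{u,v}-C_uL_{v,u}=(C_u-L_{u,v})P_{u,v}.
\]
It follows that $\ln(L_{v,u}/P_{u,v})$ has time derivative $L_{u,v}$, while $x_j/L_{u,v}$ has time derivative zero.
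\end{proof}

\begin{theorem}\label{trees}
Every system \eqref{WT} is superintegrable. These systems form a family with
\begin{equation}\label{count}
(p+1)(n-p)+\sum_{v=1}^mk_v\deg(v)
\end{equation}
parameters.
\end{theorem}
\begin{proof}
The number of coefficients in the chosen forms is \eqref{count}. The matrix $\A$ depends linearly on them, and it determines them because $w$ can be read off from the diagonal.

Fix a leaf $r$ of $T$ and an index $j_v\in W_v$ for each $v$. For $v\neq r$ let $\pi(v)$ be the neighbour of $v$ towards $r$, and let $\pi(r)$ be the only neighbour of $r$. Put $Y_j=Y_j^{\pi(v)}$ for $j\in W_v$. By Lemma \ref{DP} we have the following $n-1$ integrals:
\begin{enumerate}
\item the $n-p-m$ ratios $x_j/x_{j_v}$, where $j\in W_v\setminus\{j_v\}$;
\item the $m-2$ differences $Y^u_{j_v}-Y_{j_v}$, where $u\notin\{r,\pi(r)\}$ and $v=\pi(u)$;
\item the $p+1$ functions \eqref{last} with $i\in W_0\cup\{j_r\}$.
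\end{enumerate}
As coordinates take the ratios in item 1, the quotients $s_u=x_{j_u}/x_{j_{\pi(u)}}$ for $u\neq r$, and the $x_i$ with $i\in W_0\cup\{j_r\}$. Each $Y_j^u$ depends only on the ratios and on the quotient that belongs to its edge, and its derivative with respect to that quotient is not zero. Order the integrals in item 2 by the distance from $u$ to $r$. The Jacobian matrix of the $n-1$ integrals with respect to all coordinates but $s_{\pi(r)}$ is then triangular, with nonzero diagonal.
\end{proof}

When all weights are 1 the exponents are constant, and item 2 gives the logarithms of the three-point integrals of \cite{KQM}, up to constants. In that case \eqref{count} equals $3m-2+m(n-m)$, with maximum $\lfloor(n+3)^2/4\rfloor-2$ over $m$. So for $n\geq5$ the number $3n-2$ is exceeded even with the kind of integrals used in \cite{QTMK}.

\section{Superintegrable families with more than $3n-2$ parameters}
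Let $T$ be a star whose centre has weight $k$ and whose $l$ leaves have weight 1, so that $n=k+l+p$. If we now write $w$ for the cofactor of the centre, the system reads
\begin{equation}\label{star}
\left\{\begin{array}{ll}
\dot x_i=x_iw,&1\leq i\leq k,\\
\dot x_i=x_i\,(w+L_i-e_ix_i),\quad&k<i\leq k+l,\\
\dot x_i=x_iQ_i,&k+l<i\leq n.
\end{array}\right.
\end{equation}
Here $e_i\neq0$, the $L_i$ are nonzero linear forms in $x_1,\ldots,x_k$, and $w$ and the $Q_i$ are linear forms in $x_1,\ldots,x_{k+l}$.

\subsection{$n=5$}
The choice $(k,l,p)=(2,3,0)$ gives the 14-parameter matrix
\[
\A=\begin{pmatrix}
w_1&w_2&w_3&w_4&w_5\\
w_1&w_2&w_3&w_4&w_5\\
w_1+b_3&w_2+c_3&w_3-e_3&w_4&w_5\\
w_1+b_4&w_2+c_4&w_3&w_4-e_4&w_5\\
w_1+b_5&w_2+c_5&w_3&w_4&w_5-e_5
\end{pmatrix}.
\]
For $i=3,4,5$ the DP $P_i=b_ix_1+c_ix_2-e_ix_i$ has cofactor $w-e_ix_i$, and
\[
\tau_i=\frac{x_1}{b_ix_1+c_ix_2}\ln\frac{x_i}{P_i}
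\]
satisfies $\dot\tau_i=x_1$. Four independent integrals are
\[
\frac{x_2}{x_1},\qquad\tau_4-\tau_3,\qquad\tau_5-\tau_3,\qquad
\ln x_1-\Big(w_1+w_2\frac{x_2}{x_1}\Big)\tau_3-\sum_{i=3}^5\frac{w_i}{e_i}\ln\frac{x_1}{P_i}.
\]

\subsection{Arbitrary $n$}
By \eqref{count}, the number of parameters in \eqref{star} is
\begin{equation}\label{sigma}
(p+1)(k+l)+l(k+1)=n+1+k(l-1)+k(p+1)+(l-1)(p+1)\leq M(n).
\end{equation}
The inequality holds because the integers $k$, $l-1$, $p+1$ have sum $n$, so that the sum of their pairwise products is at most $\lfloor n^2/3\rfloor$. Equality holds when they differ by at most 1. For every $n\geq2$ this can be arranged with $k,l\geq1$ and $p\geq0$, which proves the following.

\begin{theorem}\label{lower}
For each $n\geq2$ there is a superintegrable family \eqref{star} with $M(n)$ parameters.
\end{theorem}

\subsection{Nonsingular matrices}
A different choice of DPs as coordinates removes the repeated rows.

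\begin{theorem}\label{nons}
For each $n\geq2$ there is a superintegrable family with $\det\A\neq0$ and $\lfloor(n+5)^2/8\rfloor+n-4$ parameters.
\end{theorem}
\begin{proof}
Write $n=1+2r+m$ and name the variables $h$, $u_a$, $v_a$, $y_i$, where $1\leq a\leq r$ and $1\leq i\leq m$. Let $w$ be a linear form in all $n$ variables, let $b_a,c_a,e_i\neq0$, and put $H_a=c_au_a-b_av_a$. Consider
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\dot h=hw,\qquad\dot u_a=u_a(w+b_av_a),\qquad\dot v_a=v_a(w+c_au_a),\\[1mm]
\dot y_i=y_i\big(w+g_{i,0}h+\sum_ag_{i,a}H_a-e_iy_i\big),
\end{array}\right.
\end{equation}
with $g_{i,0}\neq0$. We have $\dot H_a=wH_a$ and $\dot u_a=u_a(w-H_a+c_au_a)$. So in the linear coordinates $h,H_a,u_a,y_i$ this is a system \eqref{star}, with centre $h,H_1,\ldots,H_r$, and it is superintegrable. For $w=h$ the matrix of \eqref{NS} is block triangular, with determinant $\prod_a(-b_ac_a)\prod_i(-e_i)$. Hence it is nonsingular for generic parameters.

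The parameters are recovered rationally from the matrix, starting with $w$ from the first row. Their number is
\[
n+2r+m(r+2)=\kappa(n+5-2\kappa)+n-4,\qquad\kappa=r+2.
\]
Take $\kappa$ to be an integer nearest to $(n+5)/4$. Then $r\geq0$, $m\geq1$ and $\kappa(n+5-2\kappa)=\lfloor(n+5)^2/8\rfloor$.
\end{proof}

\section{A condition on triples of species}
We regard vector fields as derivations, and write $\N=\{1,2,\ldots\}$. For fields $\cC\subset\cK$ of characteristic zero, $\Omega_{\cK/\cC}$ is the $\cK$-space of differentials that treat $\cC$ as constant. Its dimension is the transcendence degree $\td(\cK/\cC)$. We call a form {\em logarithmic} if it equals
\begin{equation}\label{logform}
dv+\sum_rc_r\frac{du_r}{u_r},\qquad v,u_r\in\cK,\quad c_r\in\cC.
\end{equation}
Logarithmic forms are closed. The next two lemmas let us pass to subsystems and to scaling limits. They are proved in Appendix A.

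\begin{lemma}\label{sub}
Let $X$ be a superintegrable rational vector field, and let $\C\subset K\subset\C(\x)$ be a field with $0\neq X(K)\subset K$. Then $X|_K$ extends to an algebraically closed field $\cK\supset K$ of finite transcendence degree, with field of constants $\cC$, such that $\cK$ is algebraic over $K\cC$ and the space $\{\omega\in\Omega_{\cK/\cC}:\omega(X)=0\}$ is spanned by logarithmic forms.
\end{lemma}

\begin{lemma}\label{lim}
Let $X\neq0$ be a superintegrable rational vector field on $\C^N$. Suppose that a substitution $x_i\mapsto\epsilon^{m_i}x_i$, with integers $m_i$, turns $X$ into a vector field $X_\epsilon$ with coefficients in $\C(\x)[\epsilon]$. Then for some $q\geq0$ the field $X_0$, regarded as a vector field on $\C^{N+q}$ whose last $q$ components vanish, is superintegrable.
\end{lemma}

The obstruction to superintegrability comes from the following three-dimensional system. Along its solutions $y$ is an integral of incomplete beta type, or of incomplete gamma type when $b=0$. Incomplete beta functions were used to integrate three-dimensional LV systems in \cite{Mai}.

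\begin{lemma}\label{beta}
Let $X$ be a superintegrable rational vector field. Suppose that algebraically independent rational functions $s,z,y$ satisfy
\begin{equation}\label{szy}
Xs=s(a-bs),\qquad Xz=(\alpha+\beta s)z,\qquad Xy=G(s)z,
\end{equation}
where $a\neq0$ and $G$ is a polynomial of degree at most 1. Then either $G$ is a constant multiple of $\alpha+\beta s$, or
\begin{equation}\label{T0}
\alpha\in\N a,\quad\text{or}\quad\beta\in\N b,\quad\text{or}\quad ab\neq0\text{ and }\frac\alpha a+\frac\beta b\in\Q .
\end{equation}
\end{lemma}
\begin{proof}
Assume that neither conclusion holds. We first show that $X$ has no constants in $K=\C(s,z,y)$ other than $\C$. For $R\in\C(s)$ we have $X(Rz^m)=(\Delta_mR)z^m$, where
\[
\Delta_mR=s(a-bs)R'+m(\alpha+\beta s)R.
\]
Suppose $\Delta_mR=0$ with $m\neq0$ and $R\neq0$. If $b\neq0$, the residue $m(\alpha/a+\beta/b)$ of $R'/R$ at $s=a/b$ is an integer. If $b=0$, then $\beta=0$ because $R'/R$ vanishes at infinity. Both cases give \eqref{T0}.

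Suppose $\Delta_1R=G$. A pole of $R$, of order $\nu\geq1$, can only lie at $0$, $a/b$ or $\infty$. Comparing leading terms gives $\alpha=\nu a$, $\alpha/a+\beta/b=-\nu$ or $\beta=\nu b$ respectively. These are excluded, so $R$ is constant. Then $G=R(\alpha+\beta s)$, which is excluded as well.

Expansion in Laurent series in $z$ now shows that $\C(s,z)$ has only the constants $\C$, and that it contains no element with derivative $Gz$. Hence adjoining $y$ creates no new constants \cite[Theorem 5.1.1]{Bro}.

Apply Lemma \ref{sub} to $K$. A differential field and the constants of an extension are linearly disjoint over the constants of the former \cite[Chapter II]{Kol}. So $s,z,y$ are algebraically independent over $\cC$, and $ds,dz,dy$ is a basis of $\Omega_{\cK/\cC}$. Put $\theta=ds/(s(a-bs))$. The forms that vanish on $X$ have the basis
\[
\omega_1=\frac{dz}{z}-(\alpha+\beta s)\theta,\qquad\omega_2=dy-Gz\,\theta-y\,\omega_1,
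\]
and $d\omega_1=0$, $d\omega_2=\omega_1\wedge\omega_2$. By Lemma \ref{sub} there is a closed form $f\omega_1+g\omega_2$ with $g\neq0$, so that
\[
df\wedge\omega_1+dg\wedge\omega_2+g\,\omega_1\wedge\omega_2=0.
\]
Contraction with $X$ gives $(Xf)\omega_1+(Xg)\omega_2=0$. Thus $f,g\in\cC$ and $df=dg=0$. This leaves $g\,\omega_1\wedge\omega_2=0$, a contradiction.
\end{proof}

We return to \eqref{LV}. Let $\A_j$ denote the $j$-th column of $\A$, and put
\[
B_{i,j}=A_{i,j}-A_{j,j}.
\]
Two distinct species $i,j$ form a {\em neutral pair} if $B_{i,j}=B_{j,i}=0$. Otherwise they are {\em adjacent}. For adjacent $i,j$ and a third species $k$ we consider the condition
\begin{equation}\label{T}
B_{k,i}\in\N B_{j,i},\quad\text{or}\quad B_{k,j}\in\N B_{i,j},\quad\text{or}\quad B_{j,i}B_{i,j}\neq0\text{ and }\frac{B_{k,i}}{B_{j,i}}+\frac{B_{k,j}}{B_{i,j}}\in\Q .
\end{equation}
It is symmetric in $i$ and $j$. We derive it by expanding the system near the invariant $(x_i,x_j)$-plane, in the spirit of the variational methods of \cite{Zig,AZ}.

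\begin{lemma}\label{triple}
Let \eqref{LV} be superintegrable, let $i,j$ be adjacent, and let $k\neq i,j$.
\begin{enumerate}
\item[(a)] If $\A_k\notin\spn(\A_i,\A_j)$, then \eqref{T} holds.
\item[(b)] If $\A_i,\A_j$ are linearly independent and $\A_k=\lambda\A_i+\mu\A_j$, then \eqref{T} holds or $\lambda B_{k,i}+\mu B_{k,j}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a=B_{j,i}$, $b=B_{i,j}$, $\alpha=B_{k,i}$, $\beta=B_{k,j}$ and $s=x_j/x_i$. By symmetry we may assume $a\neq0$. We construct an elementary function $J$ with
\begin{equation}\label{J}
\dot J=\sum_{l\neq i,j}g_l(s)x_l,\qquad g_l\in\C(s),\qquad g_k=\frac{G(s)}{a-bs}.
\end{equation}
In case (a), choose a vector $\mathbf c$ with $\mathbf c\cdot\A_i=\mathbf c\cdot\A_j=0$ and $\mathbf c\cdot\A_k=1$. Then $J=\sum_lc_l\ln x_l$ satisfies \eqref{J} with $G=a-bs$. In case (b), choose $\mathbf c$ with $\mathbf c\cdot\A_i=0$ and $\mathbf c\cdot\A_j=1$, and let
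\[
J=\int\frac{ds}{a-bs}-\sum_lc_l\ln x_l .
\]
Since $\dot s=s\sum_l(A_{j,l}-A_{i,l})x_l$, the terms $l=i,j$ contribute $s(ax_i-bx_j)/(a-bs)-x_j=0$ to $\dot J$. The coefficient of $x_k$ is $s(\lambda a-\mu b)/(a-bs)-\mu$. So \eqref{J} holds with $G=a(\lambda s-\mu)$.

Add to \eqref{LV} a variable $y$ whose time derivative is the right-hand side of \eqref{J}. The extended system is superintegrable, because it has the further integral $y-J$. Substitute
\[
x_k\mapsto\epsilon x_k,\qquad y\mapsto\epsilon y,\qquad x_l\mapsto\epsilon^2x_l\quad(l\neq i,j,k).
\]
The result is polynomial in $\epsilon$, and its limit $X_0$ is
\[
\dot x_l=x_l(A_{l,i}x_i+A_{l,j}x_j)\quad(1\leq l\leq n),\qquad\dot y=g_k(s)x_k .
\]
By Lemma \ref{lim}, $X_0$ is superintegrable after constant coordinates are added, and so is $X=X_0/x_i$. The polynomial $ax_i-bx_j$ is a DP of $X_0$ with cofactor $A_{i,i}x_i+A_{j,j}x_j$. Therefore $s$, $z=x_k/(ax_i-bx_j)$ and $y$ satisfy \eqref{szy}.

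By Lemma \ref{beta}, either \eqref{T} holds or $G$ is a multiple of $\alpha+\beta s$. In case (a) the latter gives $a\beta+b\alpha=0$, which implies the third alternative of \eqref{T} if $b\neq0$ and the second if $b=0$. In case (b) it gives $\lambda\alpha+\mu\beta=0$.
\end{proof}

\section{Connection to extremal graphs}
In this section $S$ is a set of $N$ species such that \eqref{T} holds for all adjacent $i,j\in S$ and all other $k\in S$. Let $\Gamma$ be the graph of adjacent pairs in $S$, and let
\[
d(S)=\td\big(\Q(B_{i,j}:i,j\in S)/\Q\big).
\]
We call $\Gamma$ a {\em star} if its edges have a common vertex, and a {\em matching} if they are disjoint. For distinct $i,j,k\in S$, condition \eqref{T} has two immediate consequences:
\begin{gather}
\text{if $i,j$ are adjacent, then $B_{k,i},B_{k,j}$ are algebraically dependent over $\Q(B_{i,j},B_{j,i})$;}\label{C1}\\
\text{if $B_{k,i}\neq0$ and $B_{j,i}\notin\N B_{k,i}$, then $B_{j,k}\in\Q(B_{j,i}/B_{k,i})\cdot B_{i,k}$.}\label{C2}
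\end{gather}
The second is \eqref{T} for the pair $i,k$ with third species $j$.

Part (i) of the next lemma is an analogue of Mantel's bound for triangle-free graphs \cite{Man}. It is likewise proved by deleting a vertex of small degree.

\begin{lemma}\label{mantel}
\begin{enumerate}
\item[(i)] We have $d(S)\leq\lfloor(N+1)^2/4\rfloor$.
\item[(ii)] If $\Gamma$ is a star or a matching, then $d(S)\leq N$.
\item[(iii)] If $N\geq2$ and $\Gamma$ is complete, then $d(S)\leq2N-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rows and columns are those of the matrix $\B=(B_{i,j})_{i,j\in S}$, whose diagonal is zero. For $k\in S$, let $F_k$ be the algebraic closure in $\C$ of the field generated by the entries outside row $k$ and column $k$. Put $\delta_k=d(S)-d(S\setminus\{k\})$. Choose $I_k\subset S$ such that the $B_{k,i}$, $i\in I_k$, form a transcendence basis over $F_k$ for the entries of row $k$. We make three observations.

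(A) The elements of $I_k$ are adjacent to $k$. By \eqref{C1}, no two of them are adjacent to each other.

(B) Let $i\in I_k$. Since $B_{k,i}\notin F_k$, \eqref{C2} applies to every $j\neq i,k$. So all entries of column $k$ lie in $F_k(B_{k,i})\cdot B_{i,k}$. Hence $I_k\neq\emptyset$ implies $\delta_k\leq|I_k|+1$, and equality requires $B_{i,k}\neq0$ for every $i\in I_k$.

(C) Let $U=\{k:I_k=\emptyset\}$, so that row $k$ lies in $F_k$ when $k\in U$. For $l\neq k$ put
\[
Z_{k,l}=\{j\in S\setminus\{k\}:B_{j,k}\in F_k\cdot B_{l,k}\}.
\]
This set contains $l$, and $\delta_k\leq N-|Z_{k,l}|$ for $k\in U$. Suppose that $k,l\in U$ are adjacent, and apply \eqref{T} to this pair and any third species $j$. The first and third alternatives give $j\in Z_{k,l}$, and the second gives $j\in Z_{l,k}$. So $Z_{k,l}\cup Z_{l,k}=S$, and $\delta_k+\delta_l\leq N$.

\medskip\noindent(i) The bound is clear for $N\leq2$. Since $\lfloor(N+1)^2/4\rfloor-\lfloor N^2/4\rfloor=\lfloor(N+1)/2\rfloor$, it suffices by induction to find $k$ with $\delta_k\leq(N+1)/2$ when $N\geq3$. Suppose instead that $\delta_k\geq N/2+1$ for all $k$.

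By (C), no two elements of $U$ are adjacent. For $k\in U$, column $k$ therefore has at most $N-|U|$ nonzero entries, and $\delta_k\leq N-|U|$. Hence $|U|\leq N/2-1$, which is also true if $U$ is empty. By (B), $|I_k|\geq N/2$ for every $k\notin U$.

We can thus choose $k\notin U$ and then $l\in I_k\setminus U$. By (A) the sets $I_k$ and $I_l$ are disjoint. So they partition $S$, both have $N/2\geq2$ elements, $k\in I_l$, and $\delta_l=|I_l|+1$. Take $j\in I_l\setminus\{k\}$. Then $B_{j,l}\neq0$ by (B), and $B_{j,k}=0$ by (A). As $B_{l,k}\neq0$, \eqref{C2} gives $B_{j,l}\in\Q\cdot B_{k,l}$. Therefore $B_{k,l}\in\Q\cdot B_{j,l}\subset F_k$, which contradicts $l\in I_k$.

\medskip\noindent(ii) For a matching, $\B$ has at most $N$ nonzero entries. For a star with centre $k$, the nonzero entries lie in row $k$ and column $k$. If row $k$ vanishes, then $d(S)\leq N-1$. If some $B_{k,i}\neq0$, then by \eqref{C2} column $k$ consists of rational multiples of $B_{i,k}$, and $d(S)\leq N$.

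\medskip\noindent(iii) It suffices to find $k$ with $\delta_k\leq2$. By (A) and (B) any $k\notin U$ will do, so assume $U=S$. Choose $k\neq l$ with $|Z_{k,l}|$ maximal, and suppose that some $i\neq k$ lies outside $Z_{k,l}$. Then $B_{i,k}\neq0$. For $j\in Z_{k,l}$, the ratio $B_{j,k}/B_{i,k}$ cannot be a nonzero element of $F_k$, as that would put $i$ in $Z_{k,l}$.

Apply \eqref{T} to the pair $k,i$ with third species $j$. The first alternative is impossible, and the third forces $B_{j,k}=0$. In the second and third we obtain $B_{j,i}\in\Q\cdot B_{k,i}$. Thus $Z_{i,k}\supset Z_{k,l}\cup\{k\}$, against maximality. Hence $|Z_{k,l}|=N-1$ and $\delta_k\leq1$.
\end{proof}

\section{The maximal number of parameters}
\begin{theorem}\label{main}
For every $n\geq2$, the largest number of parameters in a superintegrable family of systems \eqref{LV} is
\[
M(n)=\lfloor n^2/3\rfloor+n+1.
\]
A superintegrable family with $\det\A\neq0$ has at most $\lfloor(n+1)^2/4\rfloor+n$ parameters. If in addition it has no neutral pair, it has at most $3n-2$ parameters.
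\end{theorem}
\begin{proof}
Theorem \ref{lower} attains $M(n)$, so only the upper bounds remain. On a family with $d$ parameters, some $d$ entries of $\A$ are local coordinates. Their values are algebraically independent over $\Q$ outside a null set. It is therefore enough to bound
\[
t=\td\big(\Q(A_{i,j}:1\leq i,j\leq n)/\Q\big)
\]
for a single superintegrable system.

Let $S$ be a maximal set of species such that any three or fewer of them have linearly independent columns in $\A$, and let $N=|S|$. By Lemma \ref{triple}(a), section 6 applies to $S$. The field $F=\Q(A_{i,j}:i,j\in S)$ has transcendence degree at most $N+d(S)$. If $\det\A\neq0$ then $N=n$, and the last two claims follow from Lemma \ref{mantel}(i) and (iii).

In general, each column $\A_k$ with $k\notin S$ lies in the span of at most two columns from $S$. To each $k\notin S$ we attach a list $\Lambda_k$, which consists of the $N$ numbers $B_{k,i}$, $i\in S$, and at most two more numbers. The field $F$ and the numbers $B_{k,i}$, for all $k\notin S$, generate all entries of the columns from $S$. The additional numbers are chosen so that they then determine $\A_k$ rationally. If $t_k$ is the transcendence degree of $\Lambda_k$ over $F$, we get
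\begin{equation}\label{total}
t\leq N+d(S)+\sum_{k\notin S}t_k .
\end{equation}
By Lemma \ref{triple}(a), each edge $\{i,j\}$ of $\Gamma$ with $\A_k\notin\spn(\A_i,\A_j)$ makes $B_{k,i},B_{k,j}$ algebraically dependent over $F$. There are four cases.
\begin{enumerate}
\item $\A_k=0$. No number is added, and $t_k\leq N$.

\item $\A_k=\lambda\A_i$ with $i\in S$ and $\lambda\neq0$. We add $\lambda$, so $t_k\leq N+1$. If $\Gamma$ is not a star, it has an edge that avoids $i$. This edge gives a dependence, and $t_k\leq N$.

\item Cases 1 and 2 do not apply, and $\A_k\in\spn(\A_i,\A_j)$ for at least two pairs $\{i,j\}\subset S$. Since any three columns from $S$ are independent, these pairs are disjoint, and two of the planes meet exactly in the line through $\A_k$. So it suffices to add one nonzero entry of $\A_k$, and $t_k\leq N+1$. If $\Gamma$ is not a matching, it has an edge that is not one of these pairs, and $t_k\leq N$.

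\item Cases 1 and 2 do not apply, and $\A_k=\lambda\A_i+\mu\A_j$ for exactly one pair $\{i,j\}\subset S$. We add $\lambda$ and $\mu$, so $t_k\leq N+2$. Every edge $e\neq\{i,j\}$ gives the dependent sublist $(B_{k,l})_{l\in e}$. If $\{i,j\}$ is an edge, then $(B_{k,i},B_{k,j},\lambda,\mu)$ is dependent by Lemma \ref{triple}(b). So $t_k\leq N+1$ as soon as $\Gamma$ has an edge.

Suppose that $t_k=N+1$ and that $\Gamma$ has at least two edges. A list whose length exceeds its transcendence degree by one has a unique minimal dependent sublist. This sublist is contained in each of those above. Hence it contains an entry $B_{k,l}$ with $l$ on every edge, and $\Gamma$ is a star. So $t_k\leq N$ if $\Gamma$ is not a star.
\end{enumerate}

We insert these estimates in \eqref{total}. Put
\[
f(N)=\lfloor(N+1)^2/4\rfloor+N+N(n-N).
\]
This is the left-hand side of \eqref{sigma} for $k=\lfloor N/2\rfloor$, $l=\lceil N/2\rceil$ and $p=n-N$. Hence $f(N)\leq M(n)$, and in particular $f(n)=\lfloor(n+1)^2/4\rfloor+n\leq M(n)$.

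If $\Gamma$ has no edges, then $d(S)=0$ and $t_k\leq N+2$, so
\[
t\leq N+(n-N)(N+2)=(N+1)(n-N)+n\leq f(n).
\]
If $\Gamma$ is a star or a matching with at least one edge, then $d(S)\leq N$ by Lemma \ref{mantel}(ii), and $t_k\leq N+1$, so
\[
t\leq2N+(n-N)(N+1)=N(n+1-N)+n\leq f(n).
\]
Otherwise $t_k\leq N$ for all $k\notin S$, and Lemma \ref{mantel}(i) gives $t\leq f(N)$.
\end{proof}

Generic tree-systems are nonsingular and have no neutral pair. Theorem \ref{main} shows that they have the largest possible number of parameters among such systems for every $n$, and among all systems \eqref{LV} exactly when $n\leq4$.

\bigskip\noindent
{\bf Concluding remark.}
For nonsingular matrices we have placed the maximum between $n^2/8+O(n)$ and $n^2/4+O(n)$, and its exact value remains open. A superintegrable LV system with linear terms becomes a superintegrable system \eqref{LV} when a variable $x_0$ with $\dot x_0=0$ is added. The maximum for such systems therefore lies between $M(n)$ and $M(n+1)$, and is again $n^2/3+O(n)$. Our upper bounds do not cover integrals that involve non-elementary quadratures.

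\appendix

\section{Subsystems and limits of superintegrable vector fields}
Lemma \ref{sub} is close to the theorem of Prelle and Singer \cite{PS} and to its extension to $n-1$ integrals by Huang and Zhang \cite{HZ}. We need a version for subfields, which we obtain by the method of Ax \cite{Ax} and Rosenlicht \cite{Ros}. We use two facts from their work. Let $E$ be a field of characteristic zero with a derivation $X$ and field of constants $\cC$, and let $\cK$ be a field with $\cC\subset\cK\subset E$ and $X(\cK)\subset\cK$.
\begin{itemize}
\item[(R1)] Consider forms $dv+\sum_rc_rdu_r/u_r$ with $v,u_r\in E$, $c_r\in\cC$ and $Xv+\sum_rc_rXu_r/u_r=0$. If they are linearly dependent over $E$ in $\Omega_{E/\cK}$, then they are linearly dependent there over $\cC$. Indeed, the Lie derivative $f\,dg\mapsto(Xf)\,dg+f\,d(Xg)$ annihilates them, and one applies it to a shortest relation in which one coefficient is 1.
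\item[(R2)] If $c_r\in\cK$ are linearly independent over $\Q$ and $dv+\sum_rc_rdu_r/u_r=0$ in $\Omega_{E/\cK}$, then $v$ and all $u_r$ are algebraic over $\cK$ \cite[Proposition 4]{Ros}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{sub}]
Let $X$ be defined on $\C^N$. Let $E$ be the algebraic closure of an elementary field that contains independent integrals $I_1,\ldots,I_{N-1}$. The partial derivatives and $X$ extend uniquely to $E$. Let $\cC$ be the field of constants of $X$ in $E$, and let $\cK$ be the algebraic closure of $K\cC$ in $E$.

Put $e=\td(E/\C(\x))$. Each of the $e$ transcendental steps in the tower adjoins one member of a pair $u=\exp v$, and so gives a form $\eta=dv-du/u$ in $\Omega_{E/\C}$. These $e$ forms are independent, since each involves the differential of a new transcendental. They vanish on every $\partial/\partial x_i$. Together with $dI_1,\ldots,dI_{N-1}$ they are therefore $N+e-1$ independent forms that vanish on $X$, and they span all such forms.

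The $dI_a$ are zero in $\Omega_{E/\cC}$, so there the $\eta$ alone span the forms that vanish on $X$. Their $\cC$-span $V$ thus has dimension at least $\td(E/\cC)-1$. By (R1), the image of $V$ in $\Omega_{E/\cK}$ has dimension at most $\td(E/\cK)$ over $\cC$. So the kernel $V_0$ of this map has dimension at least $\td(\cK/\cC)-1$.

Each element of $V$ can be written as $dv+\sum_rc_rdu_r/u_r$ with $c_r\in\cC$ independent over $\Q$, by taking a basis of the additive group that its coefficients generate. For an element of $V_0$, (R2) gives $v,u_r\in\cK$. Hence $V_0$ consists of logarithmic forms in $\Omega_{\cK/\cC}\subset\Omega_{E/\cC}$ that vanish on $X$. By (R1), applied with $\cC$ in place of $\cK$, a $\cC$-basis of $V_0$ is independent over $\cK$. Since $X\neq0$ on $\cK$, the forms in $\Omega_{\cK/\cC}$ that vanish on $X$ make up a space of dimension $\td(\cK/\cC)-1$, and $V_0$ spans it.
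\end{proof}

The last step of the next proof adapts Ziglin's lemma \cite{Zig} from meromorphic to elementary integrals.

\begin{proof}[Proof of Lemma \ref{lim}]
Apply Lemma \ref{sub} with $K=\C(\x)$. Choose a transcendence basis $\xi_1,\ldots,\xi_q\in\cC$ of $\cK$ over $K$, and regard its elements as new coordinates. Then $\cK$ is the algebraic closure of $\C(\x,\xi)$, and $X\xi_a=0$. Put $m=N+q-1$, and let $f_1,\ldots,f_\sigma$ be a transcendence basis of $\cC$ over $\C$. The $df_a$ and $m-\sigma$ suitable expressions \eqref{logform} are $m$ independent forms in $\Omega_{\cK/\C}$ that vanish on $X$.

The substitution $x_i\mapsto\epsilon^{m_i}x_i$ embeds $\C(\x,\xi)$ in the field of Puiseux series in $\epsilon$ over $\cK$. That field is algebraically closed, so the embedding extends to an embedding $\phi$ of $\cK$. Let the partial derivatives act on the coefficients of a series. Then
\[
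\partial_{x_i}\phi=\epsilon^{m_i}\phi\,\partial_{x_i},\qquad\partial_{\xi_a}\phi=\phi\,\partial_{\xi_a},\qquad X_\epsilon\phi=\phi X,
\]
first on $\C(\x,\xi)$ and hence on $\cK$. Write $\phi(u_r)=\epsilon^{\nu_r}u_r^0(1+h_r)$, where $u_r^0\in\cK$ and $h_r$ has positive order. Put $\ell_r=\ln u_r^0+\ln(1+h_r)$, with the second term expanded as a series. The $m$ series
\[
\phi(f_a)\qquad\text{and}\qquad\phi(v)+\sum_r\phi(c_r)\ell_r,
\]
with one series of the second kind for each chosen expression \eqref{logform}, are annihilated by $X_\epsilon$. Their differentials with respect to $(\x,\xi)$ are independent, because each $d\phi(c_r)$ is a combination of the $d\phi(f_a)$.

The coefficients of finitely many algebraic Puiseux series lie in a finite extension of $\C(\x,\xi)$. After adjoining the $\ln u_r^0$ we obtain an elementary field $E_0$ that contains all coefficients of our $m$ series. Replace $\epsilon$ by a suitable root of it, and multiply each series by a power of $\epsilon$. This gives $I_1,\ldots,I_m\in E_0[[\epsilon]]$ with
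\[
X_\epsilon I_a=0,\qquad dI_1\wedge\cdots\wedge dI_m\neq0 .
\]
Among all such tuples choose one for which the order in $\epsilon$ of the wedge product is least. The constant terms $g_1,\ldots,g_m\in E_0$ are annihilated by $X_0$. It remains to show that they are independent.

If they are not, renumber so that $g_1,\ldots,g_\rho$ is a maximal independent subset, with $0\leq\rho<m$. On a smaller domain, $g_m=\Phi(g_1,\ldots,g_\rho)$ with $\Phi$ holomorphic. All partial derivatives of $\Phi$, evaluated at $g=(g_1,\ldots,g_\rho)$, lie in $E_0$. This follows by induction: if $\Psi(g)\in E_0$, then the equation $d(\Psi(g))=\sum_a(\partial_a\Psi)(g)\,dg_a$ determines the $(\partial_a\Psi)(g)$ by linear algebra over $E_0$. Taylor's formula therefore defines a series $\Phi(I_1,\ldots,I_\rho)\in E_0[[\epsilon]]$, which obeys the chain rule. Replace $I_m$ by
\[
\frac{I_m-\Phi(I_1,\ldots,I_\rho)}{\epsilon}\in E_0[[\epsilon]].
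\]
This series is annihilated by $X_\epsilon$, and the replacement divides the wedge product by $\epsilon$. That contradicts the choice of the tuple.
\end{proof}

\end{document}
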